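\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}
\newcommand{\fo}[1]{\mathrm{FO}^{#1}}
\newcommand{\tp}{\mathrm{tp}}

\title{The exact alternation function\\ of two-variable logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A^k(G,H)$ be the least alternation depth of a $k$-variable first-order sentence that distinguishes structures $G$ and $H$, and let $A^k(n)$ be its largest finite value on $n$-element structures. Berkholz, Krebs, and Verbitsky proved that $n/8-2<A^2(n)\le n+1$ and asked whether $A^2(n)\le n/2$. We determine this function exactly: $A^2(n)=\lfloor n/2\rfloor$ for all $n\ge12$. Over colored graphs the value is $\lfloor n/2\rfloor-1$ for all $n\ge6$, and two colors suffice to attain it.

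We also answer two further questions of these authors. Over colored trees, $A^2(n)=\Theta(\log n)$. Moreover, no fixed number of extra variables removes the need for linear alternation depth: for every $k$, there are $n$-vertex colored graphs that are distinguishable with two variables and satisfy $A^k(G,H)=\Omega(n/(k^22^k))$.
\end{abstract}

\section{Introduction}

A sentence \emph{distinguishes} two structures if it holds in exactly one of them. Its \emph{alternation depth} is the largest number of blocks of like quantifiers along a chain of nested quantifiers, after negations have been pushed to the atoms. Thus, an existential sentence has alternation depth~1. We write $\fo k$ for first-order logic with $k$ variables and $A^k(G,H)$ for the least alternation depth of an $\fo k$ sentence distinguishing $G$ and $H$. The \emph{alternation function} $A^k(n)$ is the maximum of $A^k(G,H)$ over all pairs of $n$-element structures that $\fo k$ can distinguish. It tells us how many levels of the quantifier alternation hierarchy can be separated on $n$ elements.

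This function was introduced by Berkholz, Krebs, and Verbitsky \cite{BKV}. Their main result is the bound $A^2(n)>n/8-2$ over colored graphs, while the color stabilization argument gives $A^2(n)\le n+1$. They asked whether the latter can be lowered to $n/2$. We show that it can, over every relational vocabulary, and that $\lfloor n/2\rfloor$ is the exact value. Our results are listed in Figure~\ref{fig:results}, next to the bounds of \cite{BKV}, which are the best earlier ones that we know of.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline\hline
Class of structures & Bounds in \cite{BKV} & This paper & \\
\hline
all structures & $>n/8-2$,\ \ $\le n+1$ & $=\lfloor n/2\rfloor$ for $n\ge12$ & Theorem \ref{thm:exact}\\
colored graphs & $>n/8-2$,\ \ $\le n+1$ & $=\lfloor n/2\rfloor-1$ for $n\ge6$ & Theorem \ref{thm:exact}\\
colored trees & $>\log_3n-2$ & $\le22\log_2n+2$ & Theorem \ref{thm:trees}\\
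\hline\hline
\end{tabular}
\caption{The function $A^2(n)$.}\label{fig:results}
\end{figure}

Our tool is the chain of nested simulations of Groote and Vaandrager \cite{GV}, whose levels correspond to negation depth in modal logic; see also Martens and Groote \cite{MG}. The stabilization argument charges one element of the structure to each level. We show that each level costs two elements on average. It is instructive to compare this with counting logic, where the stabilization argument is essentially sharp. Krebs and Verbitsky \cite{KV} showed that two-variable counting logic can need quantifier depth $(1-o(1))n$, and Kiefer and McKay \cite{KM} found graphs on which color refinement takes $n-1$ rounds.

In Section~\ref{sec:trees} we prove that the logarithmic lower bound of \cite{BKV} for colored trees has the right order. This was known for $k\ge3$ variables and left open for $k=2$.

Additionally, Section~\ref{sec:more} settles the question from \cite{BKV} whether some constant $k$ ensures $A^k(G,H)=O(\log n)$ for all pairs distinguishable in $\fo2$. The answer is negative, and the worst case is linear in $n$ for every fixed $k$. Strong lower bounds on quantifier depth are known in finite-variable logics \cite{GLNS}, including bounds that survive the addition of variables \cite{GLN}. They do not imply lower bounds on alternation depth.

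\section{Preliminaries}

\subsection{Notation}

Structures are finite and nonempty, vocabularies are finite and relational, and equality is available. A \emph{colored graph} is a simple undirected graph with colored vertices. An \emph{oriented graph} is an uncolored digraph without loops and without pairs of opposite arcs.

Let $V$ be the universe $V(G)$ of one structure, or the disjoint union $V(G)\cup V(H)$ of two universes. For distinct elements $u,x$ of the same structure, $\tp(u,x)$ is the atomic type of the pair $(u,x)$. Note that it determines $\tp(x,u)$. For $X\subseteq V$, let $\tp(u,X)$ be the set of the types $\tp(u,x)$, where $x$ ranges over the elements of $X\setminus\{u\}$ lying in the same structure as~$u$.

\subsection{The Ehrenfeucht-Fra\"iss\'e game}

In a round of the $k$-pebble game on $G$ and $H$, Spoiler places or moves one of $k$ pebbles in one structure, and Duplicator does the same with the matching pebble in the other. She \emph{survives} if the pebbles always define a partial isomorphism. We use the following standard fact.

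\begin{lemma}[see {\cite[Section 2.2]{BKV}}]\label{lem:game}
Let $i\ge1$. Then $A^k(G,H)>i$ if and only if Duplicator can survive forever in the $k$-pebble game in which Spoiler starts in either structure and changes sides at most $i-1$ times.
\end{lemma}

\subsection{Nested simulations}

Write $u\equiv_0v$ if the elements $u,v\in V$ have the same atomic type. A relation $S\subseteq{\equiv_0}$ is a \emph{simulation} if, whenever $uSv$ and $x\ne u$ is in the structure of $u$, there is $y\ne v$ in the structure of $v$ such that $\tp(u,x)=\tp(v,y)$ and $xSy$. For $i\ge1$, let $\le_i$ be the largest simulation contained in $\equiv_{i-1}$. This is a preorder, and $\equiv_i$ denotes the associated equivalence. It orders the $\equiv_i$-classes, so we can speak of \emph{maximal} classes. Directly from the definition,
\begin{equation}\label{eq:up}
\text{if $X$ is upward closed under $\le_i$ and $u\le_iv$, then }\tp(u,X)\subseteq\tp(v,X).
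\end{equation}
Examples of such sets $X$ are the maximal $\equiv_i$-classes and the unions of $\equiv_{i-1}$-classes.

An equivalence relation, or the corresponding partition, is \emph{stable} if it is a simulation. This means that it refines $\equiv_0$ and that $\tp(u,X)=\tp(v,X)$ for all equivalent $u,v$ and all classes $X$. A stable equivalence is contained in every $\equiv_i$. Hence, if a stable equivalence contains $\equiv_i$, then it coincides with $\equiv_i$ and with $\le_j$ for all $j>i$.

Call level $i\ge1$ \emph{strict} if $\le_i$ is not symmetric. If level $i$ is not strict, then $\equiv_i$ is stable, and no later level is strict. The \emph{nesting number} $\nu(G)$ is the number of strict levels for $V=V(G)$.

\begin{lemma}\label{lem:nest}\mbox{}
\begin{enumerate}
\item For $i\ge1$, we have $A^2(G,H)>i$ if and only if some $\equiv_i$-class meets both $V(G)$ and $V(H)$. In this case every maximal $\equiv_i$-class meets both.
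\item If $G$ and $H$ are distinguishable in $\fo2$, then $A^2(G,H)\le1+\max\{\nu(G),\nu(H)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Let $W_0$ be the relation $\equiv_0$. For $i\ge1$, let $W_i$ consist of the pebbled pairs $(u,v)$ from which Duplicator survives if Spoiler is currently on the side of $u$ and has $i-1$ changes left. In each round Spoiler leaves one pebble in place, and he either stays on his side or uses up a change. Therefore $W_i$ is the largest simulation contained in $W_{i-1}^{-1}$. Since $W_i\subseteq W_{i-1}$, induction shows that $W_i$ equals $\le_i$.

By Lemma~\ref{lem:game}, $A^2(G,H)>i$ if and only if every element of either structure is $\le_i$-below an element of the other. This condition forces every maximal class to meet both structures. Conversely, it holds as soon as one class meets both, because $\le_i$ is a simulation.

{\bf 2.} Let $A^2(G,H)=m+1$ with $m\ge1$. By part~1, $\equiv_{m+1}$ differs from $\equiv_m$ on $V(G)\cup V(H)$, so level $m$ is strict there. Take an element lying strictly below a maximal $\equiv_m$-class, and assume by symmetry that it is in $G$. The maximal class also meets $G$. The restriction of each $\le_i$ to $V(G)$ is the relation $\le_i$ of $G$ alone. Hence $\nu(G)\ge m$.
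\end{proof}

\section{Alternation function for $\fo2$ over structures and colored graphs}

\begin{theorem}\label{thm:exact}\mbox{}
\begin{enumerate}
\item Over all structures, $A^2(n)\le\lfloor n/2\rfloor$ for $n\ge2$. For every $n\ge12$ equality holds, already over oriented graphs.
\item Over colored graphs, $A^2(n)=\lfloor n/2\rfloor-1$ for every $n\ge6$. This value is attained with two colors.
\end{enumerate}
\end{theorem}

We prove the upper bounds first and then give the two constructions.

\subsection{The upper bounds}

Both upper bounds follow from part~2 of Lemma~\ref{lem:nest} and the next lemma.

\begin{lemma}\label{lem:size}
Let $G$ have $n$ elements, and let $m=\nu(G)\ge1$. Then $n\ge2m+2$. If $G$ is a colored graph and $m\ge2$, then $n\ge2m+4$.
\end{lemma}

\begin{proof}
Let $P_i$ be the partition of $V=V(G)$ into $\equiv_i$-classes. For $i\ge1$, let $Q_i$ be the partition of $V$ into the connected components of the comparability graph of $\le_i$. We refer to the members of $P_i$ as \emph{classes} and to the members of $Q_i$ as \emph{blocks}. Each partition in the sequence
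$$
P_0,\ Q_1,\ P_1,\ Q_2,\ P_2,\ \ldots
$$
refines the preceding one. A set is \emph{big} if it has at least two elements. Give weight~1 to a singleton and weight~2 to a big set, and let $w(P)$ be the total weight of a partition $P$. Splitting a set cannot decrease the weight, and $w(P)\le n$.

We need two consequences of \eqref{eq:up}.
\begin{itemize}
\item[(a)] If $\{x\}$ is a block of $Q_i$, then $\tp(u,x)$ is constant as $u$ ranges over any other block of $Q_i$. Indeed, $\{x\}$ is upward closed, so comparable elements have the same type to~$x$.
\item[(b)] If a block contains more than one class, then each maximal class $X$ in it is big. Indeed, some $u$ lies strictly below $X$, and for $x\in X$ we get $\emptyset\ne\tp(u,X)\subseteq\tp(x,X)$.
\end{itemize}
By (b), the difference $w(P_i)-w(Q_i)$ is at least the total weight of the non-maximal classes of $P_i$. In particular, it is at least~1 for $1\le i\le m$. It is at least~3 if some block contains two maximal classes.

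Call a set $X$ \emph{homogeneous} if all ordered pairs of distinct elements of $X$ have the same type. Call a nonempty set $X$ \emph{mixed} if $|\tp(x,X)|\ge2$ for every $x\in X$. A mixed set has at least three elements.

\begin{claim}\label{cl:gain}
Let $1\le i<m$. Then $w(Q_{i+1})-w(Q_i)\ge2$. This difference is at least~3 if some mixed class of $P_i$ is not a block of $Q_{i+1}$.
\end{claim}

\begin{subproof}
Say that a class of $P_i$ is \emph{properly split} if it contains at least two blocks of $Q_{i+1}$ and one of them is big. Such a class contributes at least~1 to $w(Q_{i+1})-w(P_i)$.

Suppose that $P_i$ has no big non-maximal class and no properly split class. Then every big block of $Q_{i+1}$ is a maximal class of $P_i$. Let $u\ne v$ lie in the same block of $Q_{i+1}$, so that $u\equiv_iv$. We have $\tp(u,X)=\tp(v,X)$ for every block $X$ of $Q_{i+1}$, by \eqref{eq:up} if $X$ is big and by (a) otherwise. Thus $Q_{i+1}$ is stable. It is then contained in $\equiv_{i+1}$, which is impossible because level $i+1$ is strict.

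So $P_i$ has a big non-maximal class or a properly split class. In the first case $w(P_i)-w(Q_i)\ge2$. In the second case each of the two refinement steps adds at least~1. This proves the first assertion.

Now let a mixed class $X$ be split in $Q_{i+1}$. If it falls into singletons, it contributes $|X|-2\ge1$, and this contribution was not counted above. Otherwise $X$ is properly split. By (a), it cannot consist of one singleton block and one big block. Hence it contributes at least~2 to $w(Q_{i+1})-w(P_i)$, in addition to $w(P_i)-w(Q_i)\ge1$.
\end{subproof}

\begin{claim}\label{cl:sum}
We have $n\ge w(Q_1)+2m-1$. The inequality is strict if some block of $Q_1$ is not homogeneous.
\end{claim}

\begin{subproof}
By Claim~\ref{cl:gain},
$$
n\ge w(P_m)\ge w(Q_m)+1\ge w(Q_1)+2(m-1)+1.
$$
Assume that equality holds throughout. Then all classes of $P_m$ have at most two elements. For $i\le m$, every block of $Q_i$ has a unique maximal class. For $i<m$, every mixed class of $P_i$ is a block of $Q_{i+1}$.

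Let $B$ be a non-homogeneous block of $Q_i$, where $i\le m$, and let $X$ be its maximal class. We show that $X$ is mixed. Take $x\in X$ and distinct $u,u'\in B$. Since $u\le_ix$, there is $x'\in B\setminus\{x\}$ with $\tp(x,x')=\tp(u,u')$. Since also $x'\le_ix$, we obtain
$$
\tp(u',u)=\tp(x',x)\in\tp(x',X)\subseteq\tp(x,X).
$$
Thus $\tp(x,X)$ contains all types that occur in $B$, and $X$ is mixed. If $i<m$, then $X$ is a non-homogeneous block of $Q_{i+1}$. By induction, a non-homogeneous block of $Q_1$ would therefore yield a mixed class of $P_m$, which is too large.
\end{subproof}

Since level~1 is strict, $Q_1$ has a big block. If $w(Q_1)\ge3$, then Claim~\ref{cl:sum} gives $n\ge2m+2$. Otherwise $Q_1=\{V\}$. In this case $V$ is not homogeneous, as $V\times V$ is not a simulation, and the claim again gives $n\ge2m+2$.

Let now $G$ be a colored graph and $m\ge2$. Claim~\ref{cl:sum} gives $n\ge2m+4$ if $Q_1$ has at least three big blocks, or two big blocks that are not both homogeneous. It remains to exclude the case of two homogeneous big blocks $B\ne B'$ and the case of a single big block, which we denote by $B=B'$. We adapt the ranking of vertices used for uncolored graphs in \cite[Section 7]{BKV}.

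By (a), adjacency is constant between any two blocks, equal or not, except possibly between $B$ and $B'$. Put $O(u)=B'$ for $u\in B$ and $O(u)=B$ for $u\in B'$. Define
$$
Z_0=B\cup B',\qquad Z_{j+1}=\{u\in Z_j:\ |\tp(u,Z_j\cap O(u))|=2\}.
$$
By \eqref{eq:up} and induction, each $Z_j$ is upward closed under $\le_1$. The \emph{rank} of $u\in Z_0$ is the largest $j$ with $u\in Z_j$, or $\infty$ if there is no largest one. Label every vertex by its block. For $u\in Z_0$, add its rank to the label and, if this rank $j$ is finite, also the set $\tp(u,Z_j\cap O(u))$. Then $\equiv_1$-equivalent vertices have equal labels.

Consider label classes $X\subseteq B$ and $Y\subseteq B'$. If both have infinite rank, then every vertex in either of them has a neighbor and a non-neighbor in the other. Otherwise adjacency between $X$ and $Y$ is constant, since it is recorded in the label of whichever has the smaller rank (of either one, if the ranks are equal). So equality of labels is a stable equivalence containing $\equiv_1$. Hence level~2 is not strict, contrary to $m\ge2$.
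\end{proof}

\subsection{The lower bound for colored graphs}\label{ss:graphs}

We will certify lower bounds by chains of partitions $E_0,\ldots,E_m$ of $V(G)\cup V(H)$, where $E_0$ refines $\equiv_0$ and each $E_i$ refines $E_{i-1}$. For each $i\ge1$, two classes of $E_i$ contained in the same class of $E_{i-1}$ are designated as the \emph{lower} class $L$ and the \emph{upper} class $U$. The \emph{profile} of an element $u$ in $E_i$ is the list of the sets $\tp(u,X)$, where $X$ runs through $L\cup U$ and all classes of $E_i$ other than $L$. The chain is \emph{admissible} if, for every $i\ge1$,
\begin{itemize}
\item elements of the same class of $E_i$ have the same profile, and
\item the profile of the lower class is contained, entry by entry, in that of the upper class.
\end{itemize}

\begin{lemma}\label{lem:chain}
If $E_0,\ldots,E_m$ is admissible, $m\ge1$, and a class of $E_m$ meets both structures, then $A^2(G,H)>m$.
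\end{lemma}

\begin{proof}
Let $S_i$ be the union of the equivalence $E_i$ and $L\times U$. This is a simulation: a move into a class $X\ne L$ is answered in $X$, and a move into $L$ is answered in $L\cup U$. If $E_{i-1}$ refines $\equiv_{i-1}$, then $S_i\subseteq{\equiv_{i-1}}$. So $S_i\subseteq{\le_i}$, and $E_i$ refines $\equiv_i$. Now apply part~1 of Lemma~\ref{lem:nest}.
\end{proof}

Fix $m\ge2$. Each of the graphs $G$ and $H$ consists of a vertex $a$ and \emph{cells} $L_1,\ldots,L_m,T_0,T_1$. Every vertex in a cell carries a bit, which is not part of the structure. All cells except $L_m$ are called \emph{full}, and each of them is given two vertices with different bits. Then one more vertex, with bit~0, is added. In $G$ it forms the cell $L_m$. In $H$ it joins $T_{m\bmod2}$, and $L_m$ stays empty. Both graphs have $2m+4$ vertices.

The cells $T_0,L_2,L_4,\ldots$ are \emph{even}, and the cells $T_1,L_3,L_5,\ldots$ are \emph{odd}. The cell $L_1$ is neither. We \emph{link} each even cell to each odd cell, and $L_1$ to all other cells, except that $L_j$ and $L_{j+1}$ are never linked. Two vertices in linked cells are adjacent if their bits are equal. The vertex $a$ is adjacent to both vertices of $L_1$. There are no other edges. The even cells are colored white, and all other vertices are black. The bits play the role of the two disjoint copies in the construction of \cite{BKV}: they keep non-neighbors available to Duplicator.

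The graphs are distinguishable in $\fo2$. Indeed, $a$ is the only black vertex without a white neighbor, and $L_1$ is its neighborhood. For $1\le j<m$, the cell $L_{j+1}$ consists of the vertices outside $\{a\}\cup L_1\cup\dots\cup L_j$ that have the color prescribed by the parity of $j+1$ and no neighbor in $L_j$. So one two-variable formula defines $L_m$ in both graphs, and this set is nonempty only in~$G$.

From now on, $\{a\}$ and the name of a cell denote the union of the corresponding sets in the two graphs. For $i\ge0$, let
$$
R_i=T_{i\bmod2}\cup L_{i+2}\cup L_{i+4}\cup\cdots.
$$
Thus $R_0$ and $R_1$ are the unions of the even and of the odd cells, and $R_{i-2}=L_i\cup R_i$. Let $E_0$ be the partition into colors, and continue as follows.
\begin{center}
\begin{tabular}{llll}
 & lower class & upper class & other classes\\ \hline
$E_1$ & $\{a\}$ & $L_1\cup R_1$ & $R_0$\\
$E_i$, $2\le i\le m$ & $L_i$ & $R_i$ & $\{a\},L_1,\ldots,L_{i-1},R_{i-1}$
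\end{tabular}
\end{center}
To check admissibility, observe that a vertex $u\ne a$ has a non-neighbor in every full cell, and has a neighbor there exactly when the two cells are linked. The two copies of $a$ clearly have equal profiles.

In $E_1$, every vertex other than $a$ has a neighbor and a non-neighbor in $L_1\cup R_1$. The vertices of $L_1\cup R_1$ also have both in $R_0$, while $R_0$ is independent. So the profiles are constant on classes, and the profile of the upper class is as large as possible.

In $E_i$ with $i\ge2$, the profile refers to $\{a\}$, to the full cells $L_1,\ldots,L_{i-1}$, and to $R_{i-2},R_{i-1},R_i$. A vertex of an even or odd cell has a neighbor in $R_j$ exactly when $j$ has the opposite parity, and a vertex of $L_1$ has a neighbor in every $R_j$. Hence the profile of a vertex depends only on its cell. The cells $L_j$ inside $R_{i-1}$ and $R_i$ have $j\ge i+1$, so the exception in the linking rule does not affect their profiles. Therefore the profile is constant on $R_{i-1}$ and on $R_i$. Finally, the profile of $L_i$ differs from that of $R_i$ only by the absence of neighbors in $L_{i-1}$.

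Lemma~\ref{lem:chain} gives $A^2(G,H)\ge m+1$. Nothing changes if we add another vertex with bit~0 to $T_0$ in both graphs. This proves $A^2(n)\ge\lfloor n/2\rfloor-1$ for $n=2m+4$ and $n=2m+5$, that is, for all $n\ge8$. For $n=6,7$, the cycle and the wheel on $n$ vertices need alternation depth~2, as noted in \cite[Section 7]{BKV}. Part~2 of Theorem~\ref{thm:exact} is proved.

\subsection{The lower bound for oriented graphs}

Starting from the graphs $G$ and $H$ of Section~\ref{ss:graphs}, we gain three levels at the cost of four vertices. Erase the colors and add two full cells $C$ and $D$. Put $W=L_1\cup R_1$ and $I=\{a\}\cup R_0$. The oriented graphs $G'$ and $H'$ have the following arcs and no others.
\begin{itemize}
\item Each old edge between $I$ and $W$ is directed from $I$ to $W$.
\item Each vertex of $R_0$ sends an arc to the vertex of $D$ with the same bit.
\item Each vertex of $C$ sends an arc to each vertex of $D$.
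\item For $(X,Y)=(L_1,R_1),(C,W),(D,W)$ and all $x\in X$, $y\in Y$ in the same graph, there is an arc from $x$ to $y$ if the bits are equal, and from $y$ to $x$ otherwise.
\end{itemize}
Denote the types of pairs by $0$ (no arc), $+$ (outgoing arc), and $-$ (incoming arc). The sets $\tp(u,X)$ are as follows.
$$
\begin{array}{l|ccccc}
 & X=I & R_0 & C & D & W\\ \hline
u=a & 0 & 0 & 0 & 0 & 0,+\\
u\in R_0 & 0 & 0 & 0 & 0,+ & 0,+\\
u\in C & 0 & 0 & 0 & + & +,-\\
u\in D & 0,- & 0,- & - & 0 & +,-\\
u\in W & 0,- & 0,- & +,- & +,- & 0,+,-
\end{array}
$$

The graphs $G'$ and $H'$ are distinguishable in $\fo2$. The set $I$ consists of the vertices without incoming arcs. Among the other vertices, those of $C$ are the ones that receive no arc from $I$. Among the rest, those of $D$ are the ones that send no arc to $C$. The vertex $a$ is the only one in $I$ that sends no arc to $D$. Now $R_0$, $L_1$, and $R_1$ are definable, and $L_2,\ldots,L_m$ are defined as before.

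Let $E'_0$ be the partition with one class, and continue as follows.
\begin{center}
\begin{tabular}{llll}
 & lower class & upper class & other classes\\ \hline
$E'_1$ & $I$ & $C\cup D\cup W$ & \\
$E'_2$ & $C$ & $D\cup W$ & $I$\\
$E'_3$ & $D$ & $W$ & $I,C$\\
$E'_4$ & $\{a\}$ & $R_0$ & $C,D,W$\\
$E'_{i+3}$, $2\le i\le m$ & $L_i$ & $R_i$ & $C$, $D$, and the other classes of $E_i$
\end{tabular}
\end{center}
For $E'_1,\ldots,E'_4$, both admissibility conditions are read off the table of types, by taking unions of its columns.

Consider $E'_{i+3}$ with $i\ge2$. Each set occurring in a profile lies within one of $\{a\}$, $L_1$, $R_0$, $R_1$, $C$, $D$. Between two given sets among the first four, the new type of a pair is a function of its adjacency in the old graph. So the entries that involve only old vertices satisfy the conditions by the verification for $E_i$. Now let $u$ or $X$ lie in $C\cup D$. Every set $X\ne\{a\}$ occurring in a profile contains a full cell. Hence $\tp(u,X)$ depends only on which of $\{a\},R_0,W,C,D$ contain $u$ and $X$. These entries are therefore constant on each class and on $L_i\cup R_i$.

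The chain is admissible, so $A^2(G',H')\ge m+4$. The number of vertices is $2m+8$, or $2m+9$ if the extra vertex in $T_0$ is present. As $m\ge2$ is arbitrary, this covers all $n\ge12$ and completes the proof of Theorem~\ref{thm:exact}.

\section{Alternation function for $\fo2$ over trees}\label{sec:trees}

Over colored trees, $A^2(n)>\log_3n-2$ by \cite[Theorem 3.1]{BKV}. We prove a matching upper bound.

\begin{theorem}\label{thm:trees}
Over colored trees, $A^2(n)\le22\log_2n+2$.
\end{theorem}

By Lemma~\ref{lem:nest}, it suffices to show that $\nu(T)\le22\log_2n+1$ for a colored tree $T$ with $n$ vertices. We will orient $T$ away from smaller and smaller sets of roots. Put $V=V(T)$.

A function on $V$ is \emph{known at level $t$} if it is constant on the $\equiv_t$-classes. A set is known if its indicator function is. Since $\le_{t+1}$ is a simulation contained in $\equiv_t$, we have the following \emph{walk principle}. If $f$ is known at level $t$, then the set of the sequences of $f$-values along the walks starting at $v$ is, as a function of $v$, known at level $t+1$.

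For a nonempty $R\subseteq V$, let $d_R(v)$ be the distance from $v$ to $R$. If $R$ is known at level $t$, then $d_R$ is known at level $t+1$. If $v$ and $w$ are adjacent and $d_R(w)=d_R(v)+1$, we call $w$ a \emph{child} of $v$ and $v$ a \emph{parent} of $w$. A vertex can have several parents. An edge whose ends have the same distance to $R$ is \emph{flat}. The \emph{cone type} $\tau_R(v)$ is defined recursively as the triple consisting of the color of $v$, a flag telling whether $v$ is incident with a flat edge, and the set of the cone types of the children of $v$.

The pair $(R,t)$ is \emph{good} if $R$ and $\tau_R$ are known at level $t$. In particular, $(V,0)$ is good. Let $\mu_t$ be the size of a smallest $\equiv_t$-class.

\begin{lemma}\label{lem:halve}
If $(R,t)$ is good and $\nu(T)\ge t+2$, then $\mu_{t+2}\le|R|/2$.
\end{lemma}

\begin{lemma}\label{lem:reroot}
Let $(R,t)$ be good, let $R'\ne\emptyset$ be known at level $t$, and let $h\ge1$. Then $(R',t+2h+2)$ is good, or $\mu_{t+2h+3}\le(|R|+2|R'|)/2^{h-1}$.
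\end{lemma}

Let us derive the theorem. Suppose that $(R,t)$ is good and $\nu(T)\ge t+2$. Let $j$ be the largest positive integer with $\mu_{t+11j}\le|R|/2^j$. It exists, because $j=1$ has this property by Lemma~\ref{lem:halve}. Let $R'$ be a smallest class at level $t+11j$. Apply Lemma~\ref{lem:reroot} at this level with $h=2j+2$. Its second alternative would give
$$
\mu_{t+22j}\le\mu_{t+15j+7}\le2|R|/2^{2j+1}=|R|/2^{2j},
$$
contrary to the choice of $j$. So $(R',t+22j)$ is good, and $|R'|\le|R|/2^j$.

Repeating this step from $(V,0)$, we obtain good pairs with $t\le22\log_2(n/|R|)$. The sets shrink, so we eventually reach a pair with $\nu(T)\le t+1\le22\log_2n+1$. It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:halve}]
Assume that $\mu_{t+2}>|R|/2$. Then $R$ is a single $\equiv_{t+2}$-class. Let $\sigma(v)$ be the set of the sequences of cone types along the shortest paths from $R$ to $v$. The function $\sigma$ determines $d_R$ and $\tau_R$, and it is known at level $t+1$. We will show that equality of $\sigma$-values is stable. Then level $t+2$ is not strict, which is a contradiction.

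\begin{claim}\label{cl:parents}
If $p$ and $q$ are joined by a flat edge or have a common child, then $\sigma(p)=\sigma(q)$.
\end{claim}

\begin{subproof}
Suppose that $\sigma(p)=\alpha\ne\beta=\sigma(q)$, and let $d=d_R(p)=d_R(q)$. Let $F$ be the forest formed by the vertices at distance at most $d$ from $R$ and the non-flat edges between them. Consider a shortest path from $R$ to $p$, continued to $q$ along the flat edge or through the common child. By the walk principle, every vertex of $R$ starts a walk with the same $\sigma$-values.

Each component $K$ of $F$ meets $R$. Hence $K$ contains a vertex $p_K$ with $\sigma(p_K)=\alpha$ from which a path of length 1 or~2, using no edge of $F$, leads to a vertex $q_K$ of $F$ with $\sigma(q_K)=\beta$. Let $K'$ be the component of $q_K$. Since $\alpha\ne\beta$, the path in $K'$ from $q_K$ to $p_{K'}$ has positive length. Concatenating such paths, alternately outside and inside $F$, we obtain an infinite walk that never backtracks. A finite tree has no such walk.
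\end{subproof}

By Claim~\ref{cl:parents} and induction on $d_R(v)$, each $\sigma(v)$ consists of a single sequence. This sequence determines the $\sigma$-values of all neighbors of $v$. For a parent, delete its last entry. For the children, append one of the cone types listed in $\tau_R(v)$. Flat edges are recorded by the flag and lead to the same value. Thus vertices with equal $\sigma$-values have neighbors in the same $\sigma$-classes.

We must also treat non-neighbors. Say that $u$ \emph{dominates} a set $Y$ if $u$ is adjacent to all of $Y\setminus\{u\}$. Suppose that $\sigma(u)=\sigma(v)$ and that $u$ dominates a $\sigma$-class $Y$ while $v$ does not. Then $u$ has two neighbors in $Y$. Indeed, if $u\in Y$, take $v$ and a non-neighbor of $v$ in $Y$. If $u\notin Y$, take a neighbor and a non-neighbor of $v$ in $Y$.

Since $T$ has no cycle of length 3 or~4, no other vertex dominates $Y$. By \eqref{eq:up}, $\{u\}$ is a class at level $t+2$, and our assumption forces $|R|=1$. Then there are no flat edges, and no vertex has two parents. The vertices of $Y$ have equal distance to $R$ and $u$ has two neighbors among them, so all of them are children of $u$. The vertex $v$ has a neighbor in $Y$ and satisfies $d_R(v)=d_R(u)$. Hence $v=u$, which is absurd. This proves stability.
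\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reroot}]
Children, parents, and flags now refer to $R'$, and a \emph{descending} path goes from parents to children. We remove path-like parts of the tree in rounds, as in the tree contraction of Miller and Reif \cite{MR}.

Call an edge \emph{altered} if its status (its direction, or being flat) is different for $R$ and $R'$. Let $W_0$ be the set of vertices from which a descending path, possibly of length~0, leads to an end of an altered edge. This set is closed under taking parents, and $\tau_{R'}=\tau_R$ outside it. By the walk principle, $W_0$ and the flags are known at level $t+2$.

Given $W_i$, label each $v\in W_i$ by its color, its flag, and the set of the values of $\tau_{R'}$ on its children outside $W_i$. Let $\Pi_i(v)$ be the set of label sequences of the maximal descending paths from $v$ within $W_i$. Define
$$
W_{i+1}=\{v\in W_i:|\Pi_i(v)|\ge2\},\qquad
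Y_i=\{v\in W_i:v\text{ has no child in }W_i\}.
$$
The set $W_{i+1}$ is again closed under taking parents. If $\Pi_i(v)$ consists of one sequence, then this sequence determines $\tau_{R'}(v)$, by induction on its length.

Computing the labels and $Y_i$ takes one application of the walk principle, and computing $\Pi_i$ takes another. Consequently, $W_i$ and the values of $\tau_{R'}$ outside $W_i$ are known at level $t+2i+2$, and $Y_i$ is known at level $t+2i+3$. If $W_h=\emptyset$, the first alternative of the lemma holds. Otherwise $Y_h\ne\emptyset$, and it suffices to bound its size.

The sets $Y_i$ are pairwise disjoint, because $Y_i\cap W_{i+1}=\emptyset$. A vertex $v\in Y_{i+1}$ has at least two children in $W_i$, because $|\Pi_i(v)|\ge2$ while each of its children in $W_i$ has only one sequence. Put $y_i=\sum_{j\ge i}|Y_j|$. Counting edges at their parent ends, we see that the forest induced on $W_i$ has at least $|W_i|-|Y_i|+y_{i+1}$ edges. Hence $|Y_i|\ge y_{i+1}$, that is, $y_i\ge2y_{i+1}$.

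Finally, let $S$ be the smallest subtree containing $R\cup R'$. All edges outside $S$ point away from $S$ for both $R$ and $R'$. So $W_0$ lies in $S$. A vertex counted by $y_1$ has two children in $S$. Unless it is in $R'$, it also has a parent in $S$, and thus degree at least~3 in $S$. The tree $S$ has at most $|R|+|R'|$ leaves and no more vertices of degree at least~3. Therefore $y_1\le|R|+2|R'|$, and $|Y_h|\le y_h\le(|R|+2|R'|)/2^{h-1}$.
\end{proof}

\section{Alternation depth with more variables}\label{sec:more}

If $G$ and $H$ are distinguishable in $\fo2$, then $A^k(G,H)\le A^2(G,H)\le n/2$ for all $k\ge2$. For fixed $k$, this is optimal up to a constant factor.

\begin{theorem}\label{thm:more}
Let $k\ge2$ and $n\ge k^22^{k+3}$. There are graphs $G$ and $H$ with $n$ vertices and three colors that are distinguishable in $\fo2$ and satisfy
$$
A^k(G,H)\ge\left\lfloor\frac{n}{k^22^{k+2}}\right\rfloor.
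$$
\end{theorem}

\begin{proof}
We take a ladder, as in \cite[Section 4]{BKV} and \cite{MG}, and replace its edges by pieces of a graph satisfying extension axioms (cf.\ Fagin \cite{Fagin}). Let $s=k^22^{k+1}$.

There is a graph $\Gamma$ on six disjoint parts of size $s$ with the following property. For any $Z'\subseteq Z\subseteq V(\Gamma)$ with $|Z|\le k-1$, each part contains a vertex outside $Z$ whose neighborhood in $Z$ is $Z'$. Indeed, it is enough to consider $|Z|=k-1$. Since $12s\le e^{3k}$, a uniformly random graph fails with probability at most
$$
6(12s)^{k-1}\bigl(1-2^{1-k}\bigr)^{s-k+1}\le e^{3k^2}e^{1-4k^2}<1.
$$
Denote the parts by $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma'_0,\Gamma'_1,\Gamma'_2$.

Let $m=\lfloor n/(2s)\rfloor-1\ge1$. Both $G$ and $H$ have \emph{rungs} $0,\ldots,m$. Rung $i$ consists of a copy $X_i$ of $\Gamma_{i\bmod3}$ and a copy $Y_i$ of $\Gamma'_{i\bmod3}$. The \emph{low} vertices are those of $X_0\cup\dots\cup X_m$ in $G$, and those of $X_0\cup\dots\cup X_{m-1}$ in $H$. Two vertices are adjacent if they lie in consecutive rungs, their originals are adjacent in $\Gamma$, and they are not both low. Color $X_0$ red, $Y_0$ blue, and the rest white. Add isolated white vertices to reach $n$ vertices. Duplicator will simply copy all moves on them.

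Each vertex of rung $i\ge1$ has a neighbor in $Y_{i-1}$. So rung $i$ is the set of vertices at distance $i$ from the non-white ones, and it is definable in $\fo2$. A vertex of rung $i\ge1$ is low exactly when it has no low neighbor in rung $i-1$. By induction, $\fo2$ can express that rung $m$ contains a low vertex. This is true in $G$ and false in~$H$.

We show that Duplicator survives the $k$-pebble game with at most $m-1$ changes of sides. Let $j-1$ be the number of changes left, so that $1\le j\le m$. She maintains a partial isomorphism that preserves rungs. In addition, for each pebbled pair $(u,v)$ in rung $i$, with $u$ on Spoiler's current side, she ensures that
\begin{itemize}
\item if $i<j$, then $u$ is low if and only if $v$ is low;
\item if $i=j$ and $v$ is low, then $u$ is low.
\end{itemize}
These conditions persist when Spoiler changes sides, because $j$ then drops by one.

Suppose that Spoiler pebbles a new vertex $u$ in rung $i$. Duplicator answers in $X_i$ if $i<j$ and $u$ is low, and in $Y_i$ otherwise. This respects the two conditions and the colors. In her graph at most $k-1$ other vertices are pebbled, and those in rungs $i-1,i,i+1$ have distinct originals. So the chosen set contains an unpebbled vertex $v$ whose original has the required adjacencies in $\Gamma$.

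The only possible obstacle is that $v$ is low and has to be adjacent to a low pebbled vertex $v'$. But then $i<j$, and $v'$ lies in a rung with index at most $j$. So $u$ and the counterpart of $v'$ are both low, and hence non-adjacent. Thus the obstacle does not occur. By Lemma~\ref{lem:game}, $A^k(G,H)\ge m+1$.
\end{proof}

\section{Discussion and further questions}

Theorem~\ref{thm:exact} determines $A^2(n)$ over all structures for $n\ge12$. For $6\le n\le11$ it shows that the value is $\lfloor n/2\rfloor-1$ or $\lfloor n/2\rfloor$, and we have not decided between the two.

The constant 22 in Theorem~\ref{thm:trees} was not optimized. Does $A^2(n)/\log_2n$ converge over colored trees, and if so, what is the limit?

The lower bound of Theorem~\ref{thm:more} remains polynomial in $n$ for $k\le(1-\varepsilon)\log_2n$, with $\varepsilon>0$ fixed. Is its exponential decay in $k$ unavoidable? In particular, do $O(\log n)$ variables always bring the alternation depth down to a polylogarithmic value for pairs distinguishable in $\fo2$?

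\end{document}
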